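\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\range}{range}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mU}{\mathbf{U}}
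\newcommand{\mW}{\mathbf{W}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mPhi}{\mathbf{\Phi}}
\newcommand{\mPsi}{\mathbf{\Psi}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}

\title{Solving Dense Linear Systems with Few Large Singular Values\\ via a Variance Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Derezi\'nski and Yang that a consistent $n\times n$ linear system can be solved to relative residual $\epsilon$ in time
\[
\tilde O\big((n^2+nk^{\omega-1})\log1/\epsilon\big),
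\]
provided that all but $k$ of its positive singular values lie within a constant factor of the smallest one. Here $\omega$ is the exponent of matrix multiplication. The proof covers their general statement, for rectangular, rank-deficient and inconsistent systems with an averaged condition number, and it loses no logarithmic factors.

Earlier proofs go through determinantal point processes and coupling arguments, or through recursive preconditioning. We bound the progress of block coordinate descent by applying the inequality $1/(1+y)\le1-y+2y^2$ to the sampling error and computing a variance. We also replace the inner iterative solver by one sketched step with a line search. The only concentration results needed are the Hoeffding and matrix Bernstein inequalities.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Many linear systems $\mA\vx=\vb$ are ill-conditioned only because of a few large singular values. This happens, for example, when $\mA$ is a low-rank matrix plus a regularizer. Suppose that $\mA$ is dense, has size $n\times n$, and has $k$ such outliers. A direct solver ignores this structure and takes $O(n^\omega)$ time. A Krylov method spends about one matrix-vector product on each outlier, for $\tilde O(n^2k)$ in total.

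Derezi\'nski and Yang \cite{DY24} showed that one can do much better with a plain strategy: mix the columns of $\mA$ by a randomized Hadamard transform, then run coordinate descent on uniformly random blocks of $\tilde O(k)$ columns. Their analysis is indirect. It first treats blocks drawn from a determinantal point process (DPP), using inequalities for elementary symmetric polynomials. It then places a DPP sample inside a uniform sample, using a Markov chain mixing theorem of Anari, Liu and Vuong \cite{ALV22}. Later work streamlined both stages but kept the detour \cite{DLNR24,DNRY25}. Since the solver itself never draws from a DPP, we ask:
\begin{quote}
Can the convergence rate be read off directly from the independence of the sampled columns?
\end{quote}
We show that it can, in about half a page (Section~\ref{s:projection}).

\begin{table}[ht]
\centering\small
\begin{tabular}{r||p{5.6cm}|p{5.2cm}}
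Proof & Why a random block makes progress & How a step is computed\\
\hline\hline
\cite{DY24} & DPP, symmetric polynomials, coupling with a Markov chain & inner iterative solver, with an analysis of its error\\
\hline
\cite{DLNR24,DNRY25} & DPP expectation formula, coupling with a DPP sampler & inner iterative solver, with an analysis of its error\\
\hline
This paper & $\frac1{1+y}\le1-y+2y^2$ and a variance & one sketched solve, line search
\end{tabular}
\caption{Ingredients of the proofs by block descent, apart from the standard sketching and concentration tools that all of them use.}
\end{table}

\subsection{Main Results}

We reprove the main theorem of \cite{DY24}. Below, $\tilde O$ hides powers of $\log n$ and nothing else.

\begin{theorem}[Dense systems, simplified Theorem~\ref{t:main}]\label{t:simple}
Fix a constant $C\ge1$. There is a randomized algorithm which, on input $\mA\in\R^{n\times n}$, $\vb\in\range(\mA)$ and $\epsilon\in(0,1/2]$, with probability at least $0.98$ finds $\tilde\vx$ with $\|\mA\tilde\vx-\vb\|\le\epsilon\|\vb\|$ in time
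\[
\tilde O\Big((n^2+nk^{\omega-1})\log1/\epsilon\Big).
\]
Here $k$ counts the singular values of $\mA$ that exceed $C$ times the smallest positive one, and it is not given to the algorithm.
\end{theorem}

\begin{remark}
Theorem~\ref{t:main} yields the general guarantees of \cite[Theorems 3.1 and 3.2]{DY24}, for a simplified algorithm and with slightly fewer logarithms. It does not need their assumptions that $k$ is at least logarithmic and that the condition number of the tail is polynomially bounded. We do not revisit their separate extensions to sparse inputs.
\end{remark}

\subsection{Our Techniques}

An exact step of block coordinate descent maps the error $\ve=\mA(\vx-\vx^*)$ to $\ve-\mP\ve$, where $\mP$ projects onto the span of the sampled columns. Two things must be shown: that $\E[\mP]$ is at least of order $k/n$ on the range of $\mA$, and that a step can be carried out in $\tilde O(nk+k^\omega)$ time.

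\textbf{1. Expected progress.} Let $\mB$ be the block, scaled so that $\E[\mB\mB^\top]=\mA\mA^\top$. For every $\lambda>0$ we have $\mP\succeq\mI-\lambda(\mB\mB^\top+\lambda\mI)^{-1}$. Replacing $\mB\mB^\top$ by its mean would give the matrix $\mF=\mI-\lambda(\mA\mA^\top+\lambda\mI)^{-1}$, which is the bound we want. Concentration alone cannot justify this, because it leaves an error of constant size, while $\mF$ has eigenvalues of order $k/n$. We therefore expand the inverse to second order. The linear term has mean zero, and the mean of the quadratic term is at most a small multiple of $\mF$ itself. Concentration is needed only to make the expansion valid.

\textbf{2. Cheap steps.} Forming $\mB^\top\mB$ is too slow, so the earlier block methods approximate $\mP\ve$ to high accuracy with an inner solver and track its error through the outer loop. We do not need an accurate approximation. Any direction in the block that captures a constant fraction of $\|\mP\ve\|$ will do, and one solve with a sketched Gram matrix provides it. With an exact line search the error never grows, so the sketch may even fail half of the time.

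\subsection{Background and Related Work}

\textbf{Block solvers.} Randomized coordinate descent for least squares was analyzed in \cite{LL10}, and the role of $\E[\mP]$ comes from the sketch-and-project framework \cite{GR15}. Needell and Tropp \cite{NT14} combined random blocks with a fast mixing transform. The outer loop of our algorithm and the doubling search for $k$ are taken from \cite{DY24}.

\textbf{Expected projections.} Bounds on $\E[\mP]$ that ignore the top of the spectrum were first obtained for DPP sampling (see \cite{RK20}) and for Gaussian-like sketches \cite{DR22}. The work closest to ours is by Derezi\'nski, LeJeune, Needell and Rebrova \cite{DLNR24}, who prove $\E[\mP]\succeq\mF-\delta\mI$, with a small $\delta$, for uniform sampling after a Hadamard transform. There are versions for regularized projections \cite{DNRY25} and for ridge leverage score sampling \cite{RFY24}. All three reduce to a DPP. So the form of our Lemma~\ref{l:projection} is known, and our contribution is its direct proof.

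\textbf{Faster algorithms.} The running time of \cite{DY24} has since been improved. The papers \cite{DLNR24,DNRY25} use momentum to reduce the dependence on the condition number of the tail, and \cite{DLNR24} also has fewer logarithms than we do. Following \cite{DMY25}, Derezi\'nski and Sidford \cite{DS25} reach $\tilde O(n^2+k^\omega)$ by recursive preconditioning, which nests approximate solvers built from sketches and low-rank update formulas. We do not recover these stronger bounds. In exchange, our algorithm is a single loop, and no errors have to be passed between levels.

\textbf{Sketching.} Several of our ingredients are borrowed. Bounding a projection by its regularized version is standard for the Nystr\"om method \cite{Bac13,AM15}, and our choice of $\lambda$ follows \cite{CMM17}. The fact that the first-order error of a sketched inverse averages out underlies work on model averaging and inversion bias \cite{WGM18,DLDM21}. Pairing an exact gradient with a sketched Gram matrix is the iterative Hessian sketch \cite{PW16}, of which we take one step per block.

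\section{Preliminaries}\label{s:prelim}

\paragraph{Setting and notation.}
The matrix $\mA\in\R^{m\times n}$ has rank $r\ge1$ and positive singular values $\sigma_1\ge\dots\ge\sigma_r$. After appending zero columns, $n\ge2$ is a power of two. For an integer $k\ge1$, put
\[
\gamma_k:=2+\frac1k\sum_{j>k}\frac{\sigma_j^2}{\sigma_r^2},
\qquad\text{and, if $k<r$,}\qquad
\bar\kappa_k^2:=\frac1{r-k}\sum_{j>k}\frac{\sigma_j^2}{\sigma_r^2}.
\]
The quantity $\bar\kappa_k\ge1$ is the averaged condition number used in \cite{DY24}, and $\gamma_k\le2r\bar\kappa_k^2/k$ for $k<r$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite (psd) order. Logarithms are natural. As in \cite{DY24}, arithmetic is exact. We fix $\omega>2$ such that two $d\times d$ matrices can be multiplied in $O(d^\omega)$ time.

\paragraph{Classical tools.} The following three results are all that we use without proof.

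\begin{fact}[Hoeffding \cite{Hoe63}]\label{f:hoeffding}
If $\xi_i$ are independent uniform signs, $\vv$ is a fixed vector and $t>0$, then $\Pr\{(\sum_i\xi_iv_i)^2>2t\|\vv\|^2\}\le2e^{-t}$.
\end{fact}

\begin{fact}[Matrix Bernstein {\cite[Theorem 1.4]{Tro12}}]\label{f:bernstein}
Let $\mY_j$ be independent symmetric $d\times d$ matrices with $\E[\mY_j]=\zero$, $\|\mY_j\|\le\beta$ and $\|\sum_j\E[\mY_j^2]\|\le v$. Then, for $t>0$,
\[
\Pr\Big\{\Big\|\sum_j\mY_j\Big\|\ge t\Big\}\le2d\exp\Big(-\frac{t^2/2}{v+\beta t/3}\Big).
\]
\end{fact}

\begin{fact}[Fast elimination \cite{IMH82}]\label{f:solve}
Given a possibly singular $d\times d$ linear system, one can find a solution, or report that there is none, in $O(d^\omega)$ time.
\end{fact}

\paragraph{Randomized Hadamard transform.}
For $N$ a power of two, an RHT is the orthogonal matrix $\mQ=\mD\mH/\sqrt N$, where $\mH\in\{\pm1\}^{N\times N}$ is the Walsh--Hadamard matrix and $\mD$ is diagonal with independent uniform signs. Both $\mQ$ and $\mQ^\top$ can be applied to a vector in $O(N\log N)$ time. We call a matrix with $N$ columns \emph{$L$-flat} if each column has squared norm at most $L/N$. The next lemma is standard \cite{AC09,DMMS11}.

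\begin{lemma}[Flattening]\label{l:flat}
For a fixed $\mW\in\R^{d\times N}$, with probability at least $1-\delta$ the matrix $\mW\mQ$ is $L$-flat with $L=2\|\mW\|_F^2\log(2dN/\delta)$.
\end{lemma}
\begin{proof}
By Fact~\ref{f:hoeffding} and a union bound, with probability at least $1-\delta$ all $dN$ entries satisfy $(\mW\mQ)_{ji}^2\le2\log(2dN/\delta)\|\mW_{j,:}\|^2/N$. Now sum over $j$.
\end{proof}

\paragraph{Uniform sampling.}
A \emph{sampling matrix} $\mS\in\R^{N\times\tau}$ has independent columns, each equal to $\sqrt{N/\tau}$ times a uniformly random standard basis vector. Repetitions are allowed, and so is $\tau>N$.

\begin{lemma}[Sampling error]\label{l:sample}
Let $\mW\in\R^{d\times N}$ be $L$-flat with $\mF:=\mW\mW^\top\preceq\mI$, and let $\mY:=\mW\mS\mS^\top\mW^\top-\mF$. Then
\[
\E[\mY]=\zero,\qquad
\E[\mY^2]\preceq\frac L\tau\mF,\qquad
\Pr\{\|\mY\|>\tfrac12\}\le2d\,e^{-\tau/(10L)},
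\]
and $\mY\preceq(N-1)\mF$ for every outcome of $\mS$.
\end{lemma}
\begin{proof}
The matrix $\mY$ is a sum of $\tau$ independent copies $\mY_j$ of $(\vv\vv^\top-\mF)/\tau$, where $\vv$ is $\sqrt N$ times a random column of $\mW$. We have $\E[\vv\vv^\top]=\mF$ and $\|\vv\|^2\le L$. So $\E[\mY_j]=\zero$ and
\[
\E[\mY^2]=\sum_j\E[\mY_j^2]=\frac1\tau\Big(\E\big[\|\vv\|^2\vv\vv^\top\big]-\mF^2\Big)\preceq\frac L\tau\mF.
\]
Both $\vv\vv^\top$ and $\mF$ lie between $\zero$ and $L\mI$, so $\|\mY_j\|\le L/\tau$. Fact~\ref{f:bernstein} with $\beta=v=L/\tau$ and $t=1/2$ gives the tail bound, since $3/28>1/10$. Finally, $\mS\mS^\top$ is psd with trace $N$, so $\mS\mS^\top\preceq N\mI$, which gives the last claim.
\end{proof}

\paragraph{Subspace embeddings.}
We say that $\mPhi$ \emph{embeds} a subspace if $\frac12\|\vu\|\le\|\mPhi\vu\|\le\frac32\|\vu\|$ for all $\vu$ in it. We use a textbook construction, which is derived from the two lemmas above in Appendix~\ref{a:omitted}.

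\begin{lemma}[Embedding]\label{l:embed}
For $m\ge1$ and $d\ge2$ there is a random $\mPhi\in\R^{\phi\times m}$, with $\phi=O(d\log^2d)$, which embeds any fixed subspace of dimension at most $d$ with probability at least $1/2$. It can be drawn, and applied to a vector, in $O(m\log d+\phi)$ time.
\end{lemma}

\section{Main Algorithm}

Algorithm~\ref{alg:main} solves $\mA^\top\mA\vx=\vc$ for any $\vc\in\range(\mA^\top)$. We write $\vx^*:=(\mA^\top\mA)^\dagger\vc$ for the target and $\vx_t:=\mQ\vz_t$ for the iterates. Given an arbitrary $\vb\in\R^m$, the choice $\vc=\mA^\top\vb$ makes $\vx^*$ the least squares solution $\mA^\dagger\vb$.

\begin{algorithm}[ht]
\caption{Block coordinate descent with one sketched step per block.}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} $\mA\in\R^{m\times n}$, $\vc\in\range(\mA^\top)$, start $\vx_0$, block size $\tau$, number of steps $T$;
\State Draw an $n\times n$ RHT $\mQ$ and set $\bar\mA\gets\mA\mQ$; \Comment{$O(mn\log n)$}
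\State $\bar\vc\gets\mQ^\top\vc$, \ $\vz_0\gets\mQ^\top\vx_0$, \ $\vy_0\gets\mA\vx_0$; \Comment{We keep $\vy_t=\bar\mA\vz_t=\mA\vx_t$.}
\For{$t=0,\dots,T-1$}
\State Draw, independently, a sampling matrix $\mS\in\R^{n\times\tau}$ and $\mPhi$ from Lemma~\ref{l:embed} with $d=\tau$;
\State $\mB\gets\bar\mA\mS$, \ $\vg\gets\mB^\top\vy_t-\mS^\top\bar\vc$; \Comment{$O(m\tau)$}
\State $\mG\gets(\mPhi\mB)^\top(\mPhi\mB)$;\label{line:gram} \Comment{$O(m\tau\log\tau+\tau^\omega\log^2\tau)$}
\State $\vw\gets$ a solution of $\mG\vw=\vg$, or $\zero$ if there is none; \Comment{$O(\tau^\omega)$}
\State $\alpha\gets\vg^\top\vw/\|\mB\vw\|^2$, or $0$ if $\mB\vw=\zero$;\label{line:search} \Comment{$O(m\tau)$}
\State $\vz_{t+1}\gets\vz_t-\alpha\mS\vw$, \ $\vy_{t+1}\gets\vy_t-\alpha\mB\vw$; \Comment{$O(m+\tau)$}
\EndFor
\State \Return $\tilde\vx=\mQ\vz_T$;
\end{algorithmic}
\end{algorithm}

\begin{theorem}[General systems]\label{t:main}
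Let $k\ge1$ be an integer and $\tau_k:=\lceil40k\log^2(200n^2)\rceil$. With probability at least $0.99$ over $\mQ$, Algorithm~\ref{alg:main} with any block size $\tau\ge\tau_k$ satisfies
\begin{equation}\label{eq:rate}
\E\big[\|\mA(\vx_t-\vx^*)\|^2\,\big|\,\mQ\big]\le\Big(1-\frac1{36\gamma_k}\Big)^t\|\mA(\vx_0-\vx^*)\|^2.
\end{equation}
Now let $k\le n$, $\gamma\ge\gamma_k$ and $\epsilon\in(0,1/2]$, and take $\tau=\tau_k$, $\vx_0=\zero$ and $T=\lceil36\gamma\log(100/\epsilon)\rceil$. Then $\|\mA(\tilde\vx-\vx^*)\|^2\le\epsilon\|\mA\vx^*\|^2$ with probability at least $0.98$, and the running time is
\begin{equation}\label{eq:time}
O\Big(mn\log n+\big(mk\log^3n+k^\omega\log^{2\omega+2}n\big)\,\gamma\log1/\epsilon\Big).
\end{equation}
In particular, for $k<r$ and $\gamma=2r\bar\kappa_k^2/k$, the running time is
\begin{equation}\label{eq:time-kappa}
O\Big(mn\log n+\big(mr\log^3n+rk^{\omega-1}\log^{2\omega+2}n\big)\,\bar\kappa_k^2\log1/\epsilon\Big).
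\end{equation}
\end{theorem}

\begin{remark}[Comparison]
The bound in \cite[Theorem 3.2]{DY24} is \eqref{eq:time-kappa} with the larger factors $\log^4n$ and $\log^{3\omega}n$. That theorem also gives a rate which improves with $\tau$. To recover it, apply \eqref{eq:rate} with the largest $k'\ge k$ for which $\tau_{k'}\le\tau$. Since $\gamma_{k'}\le2+r\bar\kappa_k^2/k'$, each step contracts by a factor $1-\Omega(\min\{1,\tau/(r\bar\kappa_k^2\log^2n)\})$, where \cite{DY24} have $\log^3n$.
\end{remark}

\begin{remark}[Euclidean error]
If $\vb\in\range(\mA)$, run the algorithm on $\mA^\top$ with $\vc=\vb$, and multiply its output by $\mA^\top$. Since $\mA^\top(\mA\mA^\top)^\dagger\vb=\mA^\dagger\vb$, the result $\hat\vx$ satisfies $\|\hat\vx-\mA^\dagger\vb\|^2\le\epsilon\|\mA^\dagger\vb\|^2$ with probability at least $0.98$. The time is \eqref{eq:time-kappa} with $m$ and $n$ exchanged. This is the guarantee of the Kaczmarz-type solver in \cite[Theorem 3.1]{DY24}.
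\end{remark}

\section{Overview of the Analysis}

The theorem follows from two lemmas, which are proved in Sections~\ref{s:projection} and~\ref{s:step}.

\subsection{Progress of One Iteration}

The first lemma compares the projection onto a random block with a regularized projection onto the whole range of $\mA$.

\begin{lemma}[Expected projection]\label{l:projection}
Let $\lambda>0$ be such that $\mF:=\mA\mA^\top(\mA\mA^\top+\lambda\mI)^{-1}$ has trace at most $2k$. With probability at least $0.99$ over the RHT $\mQ$, the following holds for all $\tau\ge\tau_k$. If $\mS\in\R^{n\times\tau}$ is a sampling matrix and $\mP$ is the orthogonal projection onto the range of $\mB=\mA\mQ\mS$, then
\[
\E_{\mS}[\mP]\succeq\tfrac12\mF.
\]
\end{lemma}

An exact projection would reduce $\|\ve\|^2$ by $\|\mP\ve\|^2$. The second lemma, which is deterministic, says that the sketched step achieves a fixed share of this.

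\begin{lemma}[One sketched step]\label{l:step}
Let $\mB\in\R^{m\times\tau}$, $\ve\in\R^m$ and $\vg=\mB^\top\ve$, and let $\mP$ be the orthogonal projection onto $\range(\mB)$. For any $\mPhi$, lines \ref{line:gram}--\ref{line:search} of Algorithm~\ref{alg:main} produce $\vw$ and $\alpha$ with $\|\ve-\alpha\mB\vw\|\le\|\ve\|$. If $\mPhi$ embeds $\range(\mB)$, then
\[
\|\ve-\alpha\mB\vw\|^2\le\|\ve\|^2-\tfrac19\|\mP\ve\|^2.
\]
\end{lemma}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:simple}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\lambda=\sigma_r^2+\frac1k\sum_{j>k}\sigma_j^2$, a value that the algorithm does not need to know. On $\range(\mA)$, the eigenvalues of $\mF$ are $\sigma_j^2/(\sigma_j^2+\lambda)$. The smallest equals $1/\gamma_k$, and their sum is at most $k+\sum_{j>k}\sigma_j^2/\lambda\le2k$. So Lemma~\ref{l:projection} applies, and we fix a $\mQ$ for which its conclusion holds.

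Let $\ve_t:=\vy_t-\mA\vx^*=\mA(\vx_t-\vx^*)$, which lies in $\range(\mA)$. Since $\vc=\mA^\top\mA\vx^*$, iteration $t$ has $\vg=\mB^\top\ve_t$ and $\ve_{t+1}=\ve_t-\alpha\mB\vw$. Given $\mS$ and the past, $\mPhi$ embeds $\range(\mB)$ with probability at least $1/2$. Lemmas~\ref{l:step} and~\ref{l:projection} therefore give
\[
\E\big[\|\ve_{t+1}\|^2\,\big|\,\ve_t\big]
\le\|\ve_t\|^2-\frac1{18}\ve_t^\top\E[\mP]\ve_t
\le\|\ve_t\|^2-\frac1{36}\ve_t^\top\mF\ve_t
\le\Big(1-\frac1{36\gamma_k}\Big)\|\ve_t\|^2.
\]
This proves \eqref{eq:rate}. For the stated $T$ and $\vx_0$ we get $\E\|\ve_T\|^2\le\frac\epsilon{100}\|\mA\vx^*\|^2$. By Markov's inequality, the total failure probability is at most $0.01+0.01$.

In each iteration, forming $\mPhi\mB$ takes $O(m\tau\log\tau+\tau^2\log^2\tau)$ time. The matrix $\mG$ is a sum of $O(\log^2\tau)$ products of $\tau\times\tau$ matrices, and Fact~\ref{f:solve} finds $\vw$. The remaining work is $O(m\tau)$. An iteration thus costs $O(m\tau\log\tau+\tau^\omega\log^2\tau)$, and the work outside the loop is $O(mn\log n)$. Substituting $\tau=O(k\log^2n)$ and $\log\tau=O(\log n)$ gives \eqref{eq:time}.
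\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:simple}]
Put $\vc=\mA^\top\vb$, so that $\mA\vx^*=\vb$. For $\ell=1,2,4,\dots,n$, run the algorithm as in Theorem~\ref{t:main}, with $\ell$ in place of $k$, $\epsilon^2$ in place of $\epsilon$, and $\gamma=2+C^2n/\ell$. Stop as soon as $\|\mA\tilde\vx-\vb\|\le\epsilon\|\vb\|$. By \eqref{eq:time}, one run and its test cost $\tilde O((n^2+n\ell^{\omega-1})\log1/\epsilon)$, and there are $O(\log n)$ runs. The first $\ell\ge k$ satisfies $\ell\le\max\{1,2k\}$ and $\gamma_\ell\le\gamma$. With probability at least $0.98$, we stop no later than that run.
\end{proof}

\section{Expected Projection under Uniform Sampling}\label{s:projection}

\begin{proof}[Proof of Lemma~\ref{l:projection}]
Both $\mP$ and $\mF$ vanish on the orthogonal complement of $\range(\mA)$. Working in an orthonormal basis of $\range(\mA)$, we may therefore assume that $m=r\le n$. Define
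\[
\mM:=\mA\mA^\top+\lambda\mI,\qquad
\mW:=\mM^{-1/2}\mA\mQ,\qquad
\mR:=\sqrt\lambda\,\mM^{-1/2}.
\]
Then $\mW\mW^\top=\mF\preceq\mI$, $\mR^2=\mI-\mF$, and $\mR\mF\mR=\mF-\mF^2\preceq\mF$. Since $\|\mM^{-1/2}\mA\|_F^2=\tr\mF\le2k$, Lemma~\ref{l:flat} shows that with probability at least $0.99$ the matrix $\mW$ is $L$-flat for $L=4k\log(200n^2)$. Fix such a $\mQ$, and let $\mY:=\mW\mS\mS^\top\mW^\top-\mF$. We have $\tau\ge10L\log(200n^2)$, so by Lemma~\ref{l:sample} the event $\mathcal E=\{\|\mY\|\le\frac12\}$ fails with probability at most $1/(100n)$.

The matrix $\mI-\lambda(\mB\mB^\top+\lambda\mI)^{-1}$ has the same range as $\mB$ and eigenvalues in $[0,1]$, so it is at most $\mP$. Also $\mB\mB^\top+\lambda\mI=\mM^{1/2}(\mI+\mY)\mM^{1/2}$. Hence
\begin{equation}\label{eq:resolvent}
\mP\succeq\mI-\mR(\mI+\mY)^{-1}\mR.
\end{equation}
For real $y\ge-\frac12$,
\[
\frac1{1+y}=1-y+\frac{y^2}{1+y}\le1-y+2y^2.
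\]
On the event $\mathcal E$ this applies to every eigenvalue of $\mY$, and \eqref{eq:resolvent} gives
\[
\mP\succeq\mZ:=\mF+\mR\mY\mR-2\mR\mY^2\mR.
\]
Outside $\mathcal E$, the bound $\mY\preceq(n-1)\mF$ from Lemma~\ref{l:sample} gives $\mZ\preceq n\mF$, and so $\mP\succeq\zero\succeq\mZ-n\mF$. Thus $\mP\succeq\mZ-\mathbf 1_{\mathcal E^c}\,n\mF$ in all cases. Taking expectations, and using $\E[\mY]=\zero$ and $\E[\mY^2]\preceq\frac L\tau\mF$, we conclude that
\[
\E[\mP]\succeq\mF-\frac{2L}\tau\mR\mF\mR-\frac1{100}\mF
\succeq\Big(1-\frac15-\frac1{100}\Big)\mF\succeq\frac12\mF.\qedhere
\]
\end{proof}

\paragraph{Discussion.}
If we used only $\|\mY\|\le\frac12$ in \eqref{eq:resolvent}, we would get $\mP\succeq2\mF-\mI$. That is the usual Nystr\"om estimate, and it says nothing about directions with $\sigma_j^2\le\lambda$. No bound on a single block can cover all of these directions, because $\mP$ has rank at most $\tau$. The expectation does cover them, because the variance in Lemma~\ref{l:sample} is proportional to $\mF$. In directions where little progress is expected, the sampling error is correspondingly small.

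\section{Approximate Projection in One Step}\label{s:step}

\begin{proof}[Proof of Lemma~\ref{l:step}]
Let $\vp:=\mB\vw$, so that $\vg^\top\vw=\langle\vp,\ve\rangle$. If $\vp=\zero$, the step leaves $\ve$ unchanged. Otherwise,
\begin{equation}\label{eq:line}
\|\ve-\alpha\vp\|^2=\|\ve\|^2-\frac{\langle\vp,\ve\rangle^2}{\|\vp\|^2}.
\end{equation}
This proves the first claim, and also the second when $\mP\ve=\zero$.

Now let $\mP\ve\ne\zero$, and suppose that $\mPhi$ embeds $\range(\mB)$. Then $\ker\mG=\ker\mB$, so $\range(\mG)=\range(\mB^\top)$ contains $\vg$. Hence $\vw$ solves $\mG\vw=\mB^\top\ve$, which means that
\[
\langle\mPhi\vu,\mPhi\vp\rangle=\langle\vu,\ve\rangle\qquad\text{for all }\vu\in\range(\mB).
\]
Taking $\vu=\mP\ve$ gives $\|\mP\ve\|^2\le\frac32\|\mP\ve\|\,\|\mPhi\vp\|$. So $\|\mPhi\vp\|\ge\frac23\|\mP\ve\|$, and in particular $\vp\ne\zero$. Taking $\vu=\vp$ gives
\[
\langle\vp,\ve\rangle=\|\mPhi\vp\|^2\ge\tfrac12\|\vp\|\cdot\tfrac23\|\mP\ve\|.
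\]
Substituting this into \eqref{eq:line} completes the proof.
\end{proof}

\appendix
\section{Omitted Proof}\label{a:omitted}

The embedding is a subsampled RHT, preceded by the hashing map of \cite{CW13}, which we analyze as in \cite{MM13,NN13}. Hashing serves only to keep $\log m$ out of the running time when $\mA$ is extremely tall. It could be dropped for Theorem~\ref{t:simple}.

\begin{proof}[Proof of Lemma~\ref{l:embed}]
Let $N$ be the least power of two with $N\ge\min\{m,32d^2\}$. Put $L=2d\log(16dN)$ and $\phi=\lceil10L\log(16d)\rceil=O(d\log^2d)$. Define $\mPhi:=\mS^\top\mQ^\top\mPsi$ with independent factors, where $\mS\in\R^{N\times\phi}$ is a sampling matrix, $\mQ$ is an $N\times N$ RHT, and $\mPsi\in\R^{N\times m}$ is as follows. If $m\le N$, then $\mPsi$ pads with zeros. Otherwise its columns $\boldsymbol\psi_i$ are independent, each a uniformly random standard basis vector with a uniform sign. Drawing or applying $\mPhi$ takes $O(m+N\log N+\phi)=O(m\log d+\phi)$ time.

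Let the columns of $\mU$ be an orthonormal basis of the subspace, and let $\vu_i^\top$ be the rows of $\mU$. If $m>N$, then $N\ge32d^2$, and the variables $\langle\boldsymbol\psi_i,\boldsymbol\psi_j\rangle$ for $i<j$ are uncorrelated, with mean $0$ and variance $1/N$. Therefore
\[
\E\|\mU^\top\mPsi^\top\mPsi\mU-\mI\|_F^2
=\frac1N\sum_{i<j}\|\vu_i\vu_j^\top+\vu_j\vu_i^\top\|_F^2
\le\frac2N\Big(\sum_i\|\vu_i\|^2\Big)^2\le\frac1{16}.
\]
By Markov's inequality, with probability at least $3/4$ the map $\mPsi$ multiplies every squared norm in the subspace by a factor in $[\frac12,\frac32]$. If $m\le N$, this holds trivially.

Fix such a $\mPsi$, and let $\mW$ have orthonormal rows spanning $\range(\mPsi\mU)$. By Lemma~\ref{l:flat}, $\mW\mQ$ is $L$-flat except with probability $1/8$. In that case Lemma~\ref{l:sample} gives $\|\mW\mQ\mS\mS^\top\mQ^\top\mW^\top-\mI\|\le\frac12$, except with probability $1/8$. Then $\mS^\top\mQ^\top$ multiplies every squared norm in $\range(\mPsi\mU)$ by a factor in $[\frac12,\frac32]$. The two factors together lie in $[\frac14,\frac94]$, and the failure probabilities add up to at most $1/2$.
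\end{proof}

\end{document}
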